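\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Krylov--Safonov theorem from one area inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak Harnack inequality and of the interior and global $W^{2,\eps}$ estimates for viscosity supersolutions of uniformly elliptic equations. One application of the area formula gives a linear differential inequality, and integrating it gives all three estimates. The proof uses no covering lemma, no envelopes, no induction on scales and no approximation of the supersolution. It recovers Mooney's theorems with their explicit constants, including the dependence $\eps\sim\Lambda^{1-n}$ on the ellipticity ratio.
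\end{abstract}
\maketitle

\section{Introduction}

Let $\Lambda\ge1$ and let $B=B_1$ be the open unit ball of $\mathbb R^n$. For a symmetric matrix $N$ with eigenvalues $\lambda_i$, put
\[
\mathcal M^-(N)=\sum_{\lambda_i>0}\lambda_i+\Lambda\sum_{\lambda_i<0}\lambda_i .
\]
A \emph{supersolution} is a continuous function $u$ such that $\mathcal M^-(D^2\varphi(x))\le0$ whenever $\varphi$ is $C^2$ near $x$ and $u-\varphi$ has a local minimum at $x$. For $u\in C(\overline B)$ and $x\in B$, let $\Theta(x)\in[0,\infty]$ be the infimum of all $s\ge0$ such that, for some $\xi\in\mathbb R^n$,
\begin{equation}\label{touch}
u(x+h)\ge u(x)+\xi\cdot h-\tfrac s2|h|^2\qquad\text{whenever }x+h\in\overline B .
\end{equation}
The slope $\xi$ stays bounded when $s$ is bounded and $x$ stays away from $\partial B$. Hence the infimum is attained when it is finite, and the sets $\{\Theta\le a\}$ are closed in $B$.

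\subsection*{Known results}
The weak Harnack inequality and the resulting H\"older estimate go back to Krylov and Safonov \cite{KS}, and the $W^{2,\eps}$ estimate to Lin \cite{Lin}. The standard proofs for viscosity solutions \cite{CC,Sa} combine a measure estimate, a localization argument and a covering lemma. Le \cite{Le} obtained the exponent $\eps\sim\Lambda^{-1-n}$ in the $W^{2,\eps}$ estimate.

Mooney \cite[Theorems 2.1, 2.4, 2.5]{M} removed the localization and the covering, and proved the following. Let $\eps_0=(2n\Lambda)^{1-n}$ and $t\ge2$. If $u\in C(\overline B)$ is a supersolution in $B$, then
\begin{align}
|\{\Theta>64\|u\|_\infty t\}\cap B_{1/2}|&\le|B_2|\,t^{-\eps_0/4},\tag{M1}\\
|\{\Theta>2^{10n}\|u\|_\infty t\}|&\le|B_1|\,t^{-\eps_0/8}.\tag{M2}
\end{align}
If $u\ge0$ is a supersolution in $B_4$ with $u(0)>0$, then
\begin{equation}
|\{u\ge2^{64n^2\Lambda}u(0)t\}\cap B_{1/2}|\le|B_{1/2}|\,t^{-\eps_0/8}.\tag{M3}
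\end{equation}
The order $\Lambda^{1-n}$ in (M1) is optimal for $n=2$, by \cite{ASS}.

To our knowledge Mooney's proof is the simplest so far. He takes paraboloids of opening $-2^{k+1}$ tangent to the envelope of opening $-2^k$, and lifts them until they touch $u$. A separation lemma shows that the contact points are new. An expansion lemma bounds the measure of the vertices from below. The area formula is then applied to semiconcave approximations of $u$. Each of (M1)--(M3) follows by its own induction on $k$, with a dichotomy at the boundary for the last two.

Later work keeps the separation and expansion lemmas. This includes Sen's parabolic version \cite{Se} and the non-uniformly elliptic version of Kim and Lee \cite{KL}. It also includes the work of Nascimento and Teixeira \cite{NT}, who obtain the best interior $W^{2,\eps}$ exponents we know of, among them the sharp planar threshold $2/(\Lambda+1)$.

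\subsection*{What is new}
We deduce (M1)--(M3) from a single statement, whose proof needs neither of those lemmas, nor the approximation, the induction or the dichotomy.

\begin{thm}\label{main}
Let $u\in C(\overline B)$ be a nonnegative supersolution in $B$. Suppose that, for some $M\ge0$ and $p\ge0$,
\begin{equation}\label{growth}
\min_{\overline B_\rho(y)}u\le M\rho^{-p}\qquad\text{whenever }B_\rho(y)\subset B .
\end{equation}
Let $0<\eps\le\min\{\Lambda^{1-n},\,1/(2p+4)\}$. Then for all $t>0$,
\[
\big|\{x\in B:\ \max(u,\Theta)>(16n)^{p+2}Mt\}\big|\le|B|\,t^{-\eps}.
\]
\end{thm}

\begin{cor}\label{cor}
Let $t>0$.
\begin{enumerate}
\item[(a)] If $u\in C(\overline B)$ is a supersolution in $B$ and $0<\eps\le\min\{\Lambda^{1-n},1/4\}$, then
\[
|\{\Theta>512n^2\|u\|_\infty t\}|\le|B|\,t^{-\eps}.
\]
\item[(b)] If $u\ge0$ is a supersolution in $B_3$ and $0<\eps\le\min\{\Lambda^{1-n},1/(2n\Lambda+4)\}$, then
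\[
|\{u>2(16n)^{n\Lambda+2}u(0)t\}\cap B|\le|B|\,t^{-\eps}.
\]
\end{enumerate}
In particular, \textup{(M1)}, \textup{(M2)} and \textup{(M3)} hold.
\end{cor}

For $n\ge2$ these exponents are larger than Mooney's, but our contribution is the proof. We do not claim to improve the interior exponents of \cite{NT}.

Here is the idea, for smooth $u$. The map $x\mapsto x+Du(x)/a$ sends $\{\Theta\le a\}$ onto a set that covers $B$ except for a thin boundary layer. Its Jacobian is usually bounded by a constant, which shows that $\{\Theta\le a\}$ fills a fixed fraction of $B$. But the Jacobian is in fact at most $1+C\Theta(x)/a$, with leading term exactly $1$. Subtracting $|\{\Theta\le a\}|$ from both sides of the area inequality therefore gives
\[
|\{\Theta>a\}|\le\frac Ca\int_{\{\Theta\le a\}}\Theta\,dx+|\text{boundary layer}|.
\]
This reverse Chebyshev inequality forces power decay. There is no need to construct new contact points or to tell them apart from old ones.

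\subsection*{Credit}
Applying the area formula to the contact points of paraboloids is the method of Cabr\'e \cite{Ca} and Savin \cite{Sa}. From \cite{M} we take two ideas: a nonpositive eigenvalue saves a power of $\Lambda$, and the radial barrier bound \eqref{growth} controls the boundary layer. A continuum of openings, and Jacobian bounds that depend on $\Theta(x)/a$, appear in \cite{NT}, where they are applied to the new contact points produced by Mooney's construction. Step 1 of Lemma \ref{area} is a form of the usual transfer of test functions under inf-convolution \cite{CIL}. The final integration is analogous to the one in Gehring's lemma \cite{G}.

\section{The area inequality}

The only results we quote are the area formula for Lipschitz maps \cite{EG} and Alexandrov's theorem \cite[Theorem 14.25]{V}. The latter says that a convex function $w:\mathbb R^n\to\mathbb R$ is differentiable on a Borel set $\mathcal D$ of full measure, and that at each $y\in\mathcal D$ there is a symmetric matrix $H=D^2w(y)\ge0$ with
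\begin{align*}
w(y+k)&=w(y)+Dw(y)\cdot k+\tfrac12Hk\cdot k+o(|k|^2),\\
Dw(y+k)&=Dw(y)+Hk+o(|k|)\qquad(y+k\in\mathcal D).
\end{align*}
For $w$ convex and Lipschitz, the two results give the standard inequality
\begin{equation}\label{cov}
\int_{\mathcal D}\phi(Dw(y))\det D^2w(y)\,dy\le\int_{\mathbb R^n}\phi(x)\,dx\qquad\text{for Borel }\phi\ge0 .
\end{equation}
Indeed, $Dw$ is injective on $\{\det D^2w>0\}$, because $Dw(y)=Dw(y')$ makes $w$ affine on $[y,y']$. It is also Lipschitz on each of the sets
\[
\{y\in\mathcal D:\ |Dw(y')-Dw(y)|\le j|y'-y|\text{ for all }y'\in\mathcal D\},
\]
and these increase to $\mathcal D$ as $j\to\infty$.

\begin{lem}\label{det}
If $\mathcal M^-(N)\le0$ and $N\ge-sI$ with $0\le s\le1$, then
\[
\det(I+N)\le1+(\Lambda^{n-1}-1)s .
\]
\end{lem}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $N$. If $\lambda_n\le0$, the determinant is at most $1$. Otherwise $\lambda_1<0<\lambda_n$, so $(1+\lambda_1)(1+\lambda_n)\le1+\lambda_1+\lambda_n$, and
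\[
\tr N\le(\Lambda-1)\sum_{\lambda_i<0}|\lambda_i|\le(n-1)(\Lambda-1)s .
\]
Apply the arithmetic--geometric mean inequality to the $n-1$ nonnegative numbers $1+\lambda_1+\lambda_n$ and $1+\lambda_i$, $1<i<n$. This gives $\det(I+N)\le(1+(\Lambda-1)s)^{n-1}$. The right side is convex in $s$, so it lies below its chord on $[0,1]$.
\end{proof}

\begin{lem}\label{area}
Let $u\in C(\overline B)$ be a supersolution in $B$, let $a>0$, and let $Y\subset\mathbb R^n$ and $E\subset\{x\in B:\Theta(x)\le a\}$ be Borel sets. Suppose that for each $y\in Y$, every minimum point of $u+\frac a2|\cdot-y|^2$ over $\overline B$ lies in $E$. Then
\[
|Y|\le\int_E\Big(1+(\Lambda^{n-1}-1)\frac{\Theta}{a}\Big)\,dx .
\]
\end{lem}

For $u\in C^2$ this is immediate: the image of $E$ under $x\mapsto x+Du/a$ contains $Y$, and Lemma \ref{det} with $N=D^2u/a$ and $s=\Theta/a$ bounds the Jacobian. For general $u$ we use the inverse map, which is always the gradient of a convex function.

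\begin{proof}
Dividing $u$ by $a$, we may assume $a=1$. Put
\[
f(x)=u(x)+\tfrac12|x|^2,\qquad w(y)=\max_{x\in\overline B}\,\big(x\cdot y-f(x)\big).
\]
Then $w$ is convex and Lipschitz. The maximizers are the minimum points in the statement, and each is a subgradient of $w$ at $y$.

Fix $y\in Y\cap\mathcal D$. The maximizer is then $x=Dw(y)$, and $x\in E$. Put $H=D^2w(y)$ and
\[
F(h)=f(x+h)-f(x)-y\cdot h,\qquad W(k)=w(y+k)-w(y)-x\cdot k .
\]
Since $w(y)=x\cdot y-f(x)$, we have
\begin{equation}\label{dual}
W(k)=\max_{x+h\in\overline B}\big(h\cdot k-F(h)\big),\qquad W(k)=\tfrac12Hk\cdot k+o(|k|^2).
\end{equation}

\emph{Step 1: $H$ is invertible, and $N=H^{-1}-I$ satisfies $\mathcal M^-(N)\le0$.}
Let $\delta>0$ and $Q=(H+\delta I)^{-1}$. For small $h$, \eqref{dual} gives
\[
F(h)\ge h\cdot Qh-W(Qh)\ge\tfrac12\,Qh\cdot h .
\]
So a quadratic polynomial with Hessian $Q-I$ touches $u$ locally from below at $x\in B$. Hence
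\[
\tr Q-n\Lambda\le\mathcal M^-(Q-I)\le0 .
\]
Thus $Q$ stays bounded as $\delta\to0$, and both claims follow.

\emph{Step 2: $N\ge-sI$, where $s=\Theta(x)\le1$.}
This is clear if $s=1$, so let $s<1$. By \eqref{touch}, there is a vector $q$ with $F(h)\ge q\cdot h+\frac{1-s}2|h|^2$ whenever $x+h\in\overline B$. By \eqref{dual},
\[
W(k)\le\frac{|k-q|^2}{2(1-s)}\qquad\text{for all }k .
\]
Since $W$ is convex and $H>0$, we have $W(k)>0$ for $k\ne0$. As $W(q)\le0$, this forces $q=0$. Hence $H\le(1-s)^{-1}I$, which is the claim.

\emph{Step 3.} Let $\phi=1+(\Lambda^{n-1}-1)\Theta$ on $E$, and $\phi=0$ elsewhere. By Lemma \ref{det},
\[
1=\det(I+N)\det H\le\phi(Dw(y))\det D^2w(y).
\]
Integrate over $y\in Y\cap\mathcal D$ and apply \eqref{cov}.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $M=0$, then $u\equiv0$. Otherwise, multiply $u$ by a constant so that $M=(2n)^{-p-2}$. Put $\gamma=1/(p+2)$, so that $\eps\le\gamma/2$. Define
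\[
\theta=\max(u,\Theta),\qquad\mu(a)=\frac{|\{\theta>a\}|}{|B|},\qquad G(a)=\int_0^a\mu=\frac1{|B|}\int_B\min(\theta,a)\,dx .
\]

Let $a>1$ and $\rho=a^{-\gamma}/(2n)$. Then $\rho<1/2$ and $M\rho^{-p}=a\rho^2$. Let $y\in B_{1-2\rho}$, and let $x$ minimize $u+\frac a2|\cdot-y|^2$ over $\overline B$. By \eqref{growth},
\[
u(x)+\tfrac a2|x-y|^2\le a\rho^2+\tfrac a2\rho^2<2a\rho^2 .
\]
Since $u\ge0$, this gives $|x-y|<2\rho$, so $x\in B$. It also gives $u(x)\le a$. Finally $\Theta(x)\le a$, because $x$ is a minimum point.

So Lemma \ref{area} applies with $Y=B_{1-2\rho}$ and $E=\{\theta\le a\}$. Since $(1-2\rho)^n\ge1-a^{-\gamma}$ and $\Lambda^{n-1}\le1/\eps$, it gives
\begin{align*}
1-a^{-\gamma}&\le\frac1{|B|}\int_{\{\theta\le a\}}\Big(1+\Big(\frac1\eps-1\Big)\frac\theta a\Big)dx\\
&=1-\mu(a)+\Big(\frac1\eps-1\Big)\Big(\frac{G(a)}a-\mu(a)\Big).
\end{align*}
Rearranging,
\[
\mu(a)\le(1-\eps)\frac{G(a)}a+\eps a^{-\gamma}.
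\]
The function $G$ is Lipschitz and $G'=\mu$ almost everywhere. So this inequality says
\[
\big(a^{\eps-1}G(a)\big)'\le\eps\,a^{\eps-\gamma-1}\qquad\text{for a.e. }a>1 .
\]
Integrate from $1$ to $a$, and use $G(1)\le1$ and $a\mu(a)\le G(a)$:
\[
a^\eps\mu(a)\le a^{\eps-1}G(a)\le1+\frac\eps{\gamma-\eps}\le e^{2\eps/\gamma}\le8^{(p+2)\eps}.
\]
For $t\ge1$, take $a=8^{p+2}t=(16n)^{p+2}Mt$ to get $\mu(a)\le t^{-\eps}$. For $t<1$ there is nothing to prove. \qed

\section{Consequences}

\subsection*{Proof of Corollary \ref{cor}(a)}
Apply Theorem \ref{main} to $u+\|u\|_\infty$, with $p=0$ and $M=2\|u\|_\infty$. \qed

\subsection*{Proof of Corollary \ref{cor}(b)}
It suffices to check \eqref{growth} with $p=n\Lambda$ and $M=2u(0)$. We use the classical radial barrier, as in \cite[Lemma 6.1]{M}. Let $B_\rho(y)\subset B$ and $m=\min_{\overline B_\rho(y)}u$. We may assume $m>0$ and $|y|>\rho$, since otherwise $m\le u(0)$. On the annulus $\rho<|x-y|<2$, whose closure lies in $B_3$, put
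\[
\varphi(x)=m\rho^p\big(|x-y|^{-p}-2^{-p}\big).
\]
Then $\varphi\le u$ on the boundary of the annulus, and inside it
\[
\mathcal M^-(D^2\varphi)=m\rho^p\,p\,|x-y|^{-p-2}\big(p+1-(n-1)\Lambda\big)>0 .
\]
So $u-\varphi$ has no interior minimum, and $u(0)\ge\varphi(0)\ge m\rho^p/2$. \qed

\subsection*{Mooney's constants}
For $n=1$ the class of supersolutions does not depend on $\Lambda$, so in that case we take $\Lambda=1$. Then, in every dimension, $\eps=\eps_0/4$ is admissible in (a) and $\eps=\eps_0/8$ is admissible in (b).
\begin{itemize}
\item For (M1), use (a) with $t/(8n^2)$ in place of $t$, and note that $(8n^2)^{1/4}\le2^n$.
\item For (M2), use (a) and $512n^2\le2^{10n}$.
\item For (M3), apply (b) to $u(x/2)$, and use $2(16n)^{n\Lambda+2}\le2^{13n^2\Lambda}<2^{64n^2\Lambda}$.
\end{itemize}
This completes the proof of Corollary \ref{cor}.

\subsection*{The H\"older estimate}
For completeness we recall the standard deduction. Suppose that $u$ and $-u$ are both supersolutions, with $0\le u\le1$ in $B_7$. Replacing $u$ by $1-u$ if necessary, we have $u\ge1/2$ on at least half of $B_1$.

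Fix $z\in B_1$, so that $B_1\subset B_2(z)$ and $B_6(z)\subset B_7$. Apply (b) to $u(z+2x)$ with the largest admissible $\eps$ and $t=2^{(n+2)/\eps}$. Writing $K=2(16n)^{n\Lambda+2}t$, we get
\[
|\{u>Ku(z)\}\cap B_1|\le|B_1|/4 .
\]
Hence $u(z)\ge1/(2K)$ for every $z\in B_1$, and so $\osc_{B_1}u\le1-1/(2K)$.

Rescaling and iterating this oscillation bound gives the Krylov--Safonov estimate
\[
\|u\|_{C^\alpha(B_{1/2})}\le C(n,\Lambda)\|u\|_{L^\infty(B_1)}
\]
whenever $u$ and $-u$ are supersolutions in $B_1$. Here $7^{-\alpha}=1-1/(2K)$, so $\alpha\ge c(n)^{\Lambda^{n-1}}$, as in \cite{M}.

\end{document}
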